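\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\setm}[2]{\{#1\mid#2\}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A quasi-identity for biatomic lattices]
{A short proof of the Adaricheva--Wehrung\\
quasi-identity for biatomic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adaricheva and Wehrung showed that a finite \jsd\ lattice need not be a
sublattice of a finite, atomistic, biatomic, \jsd\ lattice. The obstruction is
a quasi-identity in five variables, which holds in all n{\oe}therian,
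atomistic, biatomic, \jsd\ lattices. We prove their theorem, in the same
generality, by making one maximal choice of an atom and then applying
biatomicity once and \jsdy\ once.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{biatomic} lattice, an atom that lies below the join of two nonzero
elements already lies below the join of two atoms, one taken under each of
those elements (see Definition~\ref{D:Basic}). The convex subsets of a real
affine space form such a lattice, and so do the order-convex subsets of a
poset, studied by G.~Birkhoff and M.\,K.~Bennett \cite{BB}.

K.\,V.~Adaricheva, V.\,A.~Gorbunov, and V.\,I.~Tumanov \cite{AGT} embedded
each finite \jsd\ lattice into an atomistic, biatomic, \jsd\ one. Their
extension is usually infinite, and their Problem~4 asks whether a finite one
always exists. For finite lower bounded lattices it does, by \cite{Ad}.
Adaricheva and F.~Wehrung \cite{AW} showed that in general it does not. They
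found a quasi-identity $\theta$ that holds in every n{\oe}therian, atomistic,
biatomic, \jsd\ lattice \cite[Theorem~7.1]{AW}, but fails in the lattice of
relatively convex subsets of a certain set of five points in the plane
\cite[Corollary~7.5]{AW}. This note gives a shorter proof of these results,
see Theorem~\ref{T:Main} and Corollary~\ref{C:NonEmb}.

The only earlier proof that we know is the one in \cite{AW}. Starting from
elements $a$, $b$, $c$, $u$, $v$ that violate $\theta$, it first constructs two
sequences of atoms, with joins $u_0$ and $v_0$. A second recursion produces
finite joins of atoms $u_n$ and $v_n$, subject to eight inequalities for
each~$n$. Finally, the chain of the elements $b\vee c\vee u_{2n}$ becomes
stationary, and a cancellation lemma for finite sets of atoms, derived from
\cite[Theorem~1.21]{FJN}, gives a contradiction.

We keep two ideas from that proof: biatomicity leads from an atom below
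$a\vee u$ to an atom below $a\vee v$ and back, and progress is measured by
joining with $b\vee c$. Our observation is that \emph{one atom can be followed
on its own}. The recursions in \cite{AW} create and maintain a pair
$(u_n,v_n)$ satisfying the first two premises of~$\theta$. No such pair is
needed, because the step from one atom to the next uses only the fixed
elements $a\vee u$ and $a\vee v$. Both recursions can therefore be replaced by
the choice of a single atom. The finite joins and the cancellation lemma
disappear with them, and the argument uses nothing beyond the definitions.

The last step of our proof is the standard fact that \jsdy\ implies the
\emph{anti-exchange property} for atoms. For this property and its role in
convex geometries, see P.\,H.~Edelman and R.\,E.~Jamison \cite{EJ}, and also
\cite{AGT,AN}.

\section{Biatomic and \jsd\ lattices}

Our terminology agrees with that of \cite{AW}. An \emph{atom} of a lattice
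with zero is a minimal nonzero element, so two distinct atoms meet in zero.

\begin{definition}\label{D:Basic}
Let $M$ be a lattice with zero. We call $M$
\begin{itemize}
\item \emph{atomistic}, if each of its elements is the join of the atoms
below it;

\item \emph{biatomic}, if each nonzero element has an atom below it and,
whenever $p$ is an atom and $p\leq x\vee y$ with $x$, $y\neq0$, we have
$p\leq x'\vee y'$ for some atoms $x'\leq x$ and $y'\leq y$;

\item \emph{\jsd}, if $x\vee y=x\vee(y\wedge z)$ whenever $x\vee y=x\vee z$;

\item \emph{n{\oe}therian}, if it satisfies the ascending chain condition,
that is, each of its nonempty subsets contains a maximal element.
\end{itemize}
\end{definition}

\section{The quasi-identity in n{\oe}therian biatomic lattices}

The quasi-identity $\theta$ of \cite[Section~7]{AW} has the premises
\begin{gather}
u\leq a\vee b\vee v,\qquad v\leq a\vee c\vee u,\label{Eq:Joins}\\
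(a\vee b)\wedge(a\vee u)=(a\vee c)\wedge(a\vee v)
=(a\vee u)\wedge(a\vee v)=a,\label{Eq:Meets}\\
(a\vee u)\wedge(b\vee c)\leq a,\label{Eq:Base}
\end{gather}
and the conclusion $u\leq a$.

\begin{theorem}[Adaricheva and Wehrung]\label{T:Main}
The quasi-identity $\theta$ holds in any lattice $M$ with zero that is
n{\oe}therian, atomistic, biatomic, and \jsd.
\end{theorem}

\begin{proof}
Suppose that $a$, $b$, $c$, $u$, $v\in M$ satisfy
\eqref{Eq:Joins}--\eqref{Eq:Base} and that $u\nleq a$. Put $d=b\vee c$, and
let $S$ be the set of all atoms $x$ of $M$ such that
\[
(x\leq a\vee u\ \text{ or }\ x\leq a\vee v),\qquad x\nleq a,\qquad x\nleq d.
\]
As $M$ is atomistic, some atom lies below $u$ but not below $a$, and
by~\eqref{Eq:Base} it belongs to $S$. As $M$ is n{\oe}therian, we can thus
choose $p\in S$ such that $d\vee p$ is maximal in $\setm{d\vee x}{x\in S}$.

We shall not use \eqref{Eq:Base} again. Exchanging $(b,u)$ with $(c,v)$ leaves
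\eqref{Eq:Joins}, \eqref{Eq:Meets}, $d$, and $S$ unchanged, so we may assume
that $p\leq a\vee u$. Since $p\nleq a$, it follows from \eqref{Eq:Joins} and
\eqref{Eq:Meets} that
\[
p\leq b\vee(a\vee v),\qquad p\nleq a\vee b,\qquad p\nleq a\vee v.
\]
In particular, neither $b$ nor $a\vee v$ is zero, so biatomicity gives an atom
$q\leq a\vee v$ with $p\leq b\vee q$. Now $q\nleq a$ because
$p\nleq a\vee b$, and $q\nleq d$ because $p\nleq d$. Hence $q\in S$. Moreover,
$q\neq p$ because $p\nleq a\vee v$.

We have $d\vee p\leq d\vee q$, so $d\vee p=d\vee q$ by maximality. Then \jsdy\
yields
\[
p\leq d\vee p=d\vee(p\wedge q)=d\vee0=d,
\]
which contradicts $p\in S$.
\end{proof}

\begin{remark}\label{R:Atoms}
Atomisticity served only to supply an atom below $u$ and not below~$a$. So the
proof shows that, in any n{\oe}therian, biatomic, \jsd\ lattice, the premises
of $\theta$ force every atom below $u$ to lie below $a$. Compare
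\cite[Remark~7.6]{AW}.
\end{remark}

To answer the question from \cite{AGT}, it remains to exhibit a finite \jsd\
lattice in which $\theta$ fails. We take the example of
\cite[Corollaries~7.5 and~7.10]{AW}, and describe it by closure rules so that
its properties can be checked directly.

\begin{corollary}[Adaricheva and Wehrung]\label{C:NonEmb}
Some finite, atomistic, \jsd\ lattice $L$ fails $\theta$, and has
\begin{enumerate}
\item no lattice embedding into a n{\oe}therian, atomistic, biatomic, \jsd\
lattice;

\item no zero-preserving lattice embedding into a n{\oe}therian, biatomic,
\jsd\ lattice.
\end{enumerate}
In particular, both statements hold with ``finite'' in place of
``n{\oe}therian''.
\end{corollary}

\begin{proof}
Take five symbols $a$, $b$, $c$, $u$, $v$, and write sets of symbols as words.
Let $L$ be the lattice, under inclusion, of the sets that are closed under the
rules
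\[
abv\to u,\qquad acu\to v,\qquad abc\to uv,
\]
where $X\to Y$ requires a set containing $X$ to contain $Y$. Meets in $L$ are
intersections, and joins are closures of unions. All sets with at most two
elements are closed. In particular, $L$ is atomistic.

We check \jsdy\ by the usual argument with extreme points. Exactly five sets
are not closed: $abv$, with closure $abuv$; $acu$, with closure $acuv$; and
$abc$, $abcu$, $abcv$, each with closure $abcuv$. Hence, for each $W\in L$,
there is a least set $e(W)$ with closure $W$. It is $abv$, $acu$, or $abc$ in
the three cases just listed, and $W$ itself otherwise. If
$X\vee Y=X\vee Z=W$ in $L$, then
\[
e(W)\subseteq(X\cup Y)\cap(X\cup Z)=X\cup(Y\cap Z)\subseteq W,
\]
and so $X\vee(Y\wedge Z)=W$.

The five singletons satisfy \eqref{Eq:Joins} by the first two rules. They
satisfy \eqref{Eq:Meets} and \eqref{Eq:Base} because two-element sets are
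closed. Since $u\nleq a$, the lattice $L$ fails $\theta$. Quasi-identities pass
to sublattices, so (1) follows from Theorem~\ref{T:Main}.

For (2), suppose that $L$ is a sublattice, with the same zero, of a
n{\oe}therian, biatomic, \jsd\ lattice $M$. Some atom of $M$ lies below $u$. By
Remark~\ref{R:Atoms}, it lies below $u\wedge a=0$, which is absurd.
\end{proof}

\begin{remark}
Preservation of zero cannot be omitted from (2). Adjoining a new least element
to $L$ gives a finite \jsd\ lattice with a single atom, and such a lattice is
biatomic.
\end{remark}

\begin{remark}
The planar configuration of \cite{AW} shows what the proof of
Theorem~\ref{T:Main} does. Here $a=(0,3)$, $b=(-2,0)$, $c=(2,0)$, $u=(-1,1)$,
and $v=(1,1)$. In the lattice of convex polytopes of the plane, $S$ consists
of the points other than $a$ on the segments $[a,u]$ and $[a,v]$. The step from
$p$ to $q$ projects the first segment into the second from $b$, or the second
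into the first from $c$. Each step strictly enlarges the triangle
$b\vee c\vee p$, so none of these triangles is maximal.
\end{remark}

\section{An open problem}

The chain condition entered our proof only through the set
$\setm{d\vee x}{x\in S}$. Neither of the hypotheses in the following question
supplies a maximal element of that set in any evident way, and the present
argument does not answer it.

\begin{problem}[{\cite[Problem~6]{AW}}]
Does Theorem~\ref{T:Main} remain true if ``n{\oe}therian'' is replaced by
``complete and upper continuous'', or by ``complete and well-founded''?
\end{problem}

\end{document}
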